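\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\di}{\underline{\mathrm{dens}}\,}
\newcommand{\ds}{\overline{\mathrm{dens}}\,}
\newcommand{\nt}[2]{\mathcal N_T(#1,#2)}

\begin{document}

\title[Regular and irregular visits]{Regular and irregular visits of frequently hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the set of times at which a frequently hypercyclic vector visits an open set has a density. For every frequently hypercyclic vector of every operator, there is an open set for which it does not. Under the Frequent Hypercyclicity Criterion, there is a single frequently hypercyclic vector for which the density fails to exist for all non-empty proper open sets that are bounded or convex. This answers questions of Grivaux. For convex sets some hypothesis is necessary: we construct a frequently hypercyclic operator on $\ell^2$ all of whose frequently hypercyclic vectors visit every convex open set with a density.
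\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a bounded operator on a separable infinite-dimensional Banach space $X$, real or complex. For $x\in X$ and $U\subseteq X$ we put
\[
\nt xU=\{n\ge1\,;\,T^nx\in U\}.
\]
The lower and upper densities $\di A$ and $\ds A$ of a set $A\subseteq\N$ are the lower and upper limits of $\#(A\cap[1,N])/N$. If they agree, $A$ \emph{has a density}, written $\dens A$. A vector $x$ is \emph{hypercyclic} if its orbit is dense, and \emph{frequently hypercyclic} if $\di\nt xU>0$ for every non-empty open set $U$. The same words are used for operators having such vectors. Frequent hypercyclicity goes back to Bayart and Grivaux \cite{BG}, and the books \cite{BM,GEP} give the background.

When frequently hypercyclic vectors are obtained from Birkhoff's ergodic theorem, their return sets to any countably many prescribed open sets have a density. Grivaux \cite{G18} showed that other behaviour occurs. In her terminology, $x$ has an \emph{irregularly visiting orbit} if $\nt xU$ has no density for some open set $U$. Her theorem \cite[Theorem 1.2]{G18} assumes that there is a sequence $(x_n)_{n\in\Z}$ with $Tx_n=x_{n+1}$ such that
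\begin{enumerate}[(a)]
\item the vectors $x_n$ span a dense subspace of $X$;
\item the series $\sum_{n\in\Z}x_n$ converges unconditionally;
\item some non-zero $x^*\in X^*$ vanishes at all but finitely many $x_n$.
\end{enumerate}
It produces a frequently hypercyclic vector whose return set to the half-space $\{\re x^*>0\}$ has no density. A related result of Puig \cite{Pu} separates the lower density from the upper Banach density of certain return sets, for frequently hypercyclic operators that are also piecewise syndetic hypercyclic.

Three questions are raised in \cite[Section 3]{G18}. Can one frequently hypercyclic vector be irregular for all bounded open sets, for all balls, or for all the sets considered by Puig (Question 3.1)? Does every frequently hypercyclic operator have a frequently hypercyclic vector with an irregularly visiting orbit (Question 3.2)? Can a return set of a frequently hypercyclic vector contain no set of positive density (Question 3.3, which originates in \cite{Sh})? We know of no earlier answers, and we settle all three. The answer to the second is positive, and no choice of the vector is needed.

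\begin{theorem}\label{thA}
Let $x$ be a hypercyclic vector for $T$.
\begin{enumerate}[\rm(1)]
\item Whenever $0<\alpha\le\beta\le1$, there is an open set $U$ such that $\di\nt xU=\alpha$ and $\ds\nt xU=\beta$.
\item If $x$ is frequently hypercyclic, every non-empty open set contains an open set $U$ such that $\nt xU$ has no density.
\end{enumerate}
\end{theorem}

The proof is elementary. Its sets $U$ are infinite unions of small balls chosen after $x$, so the theorem says little about how the orbit is distributed. Irregularity for half-spaces or balls is a stronger property, and it is the subject of the rest of the paper.

Call $v_0\in X$ \emph{summable} if it belongs to a sequence $(v_n)_{n\in\Z}$ with $Tv_n=v_{n+1}$ for all $n$ and $\sum_{n\in\Z}v_n$ unconditionally convergent. Summable vectors are dense when $T$ satisfies the Frequent Hypercyclicity Criterion \cite{BG,BoGE}, and also when (a) and (b) hold. The next theorem therefore removes hypothesis (c), and it replaces one half-space by all convex and all bounded open sets at once.

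\begin{theorem}\label{thB}
Suppose that the summable vectors are dense in $X$. Then $T$ has a frequently hypercyclic vector $x$ such that $\nt xU$ has no density whenever $U$ is a non-empty, non-dense open set which is convex, or bounded, or satisfies $0\notin\partial U$. If $U$ is bounded, $\nt xU$ even contains no set of positive density.
\end{theorem}

For bounded sets, a spectral assumption is enough. We write $\T$ for the unit circle.

\begin{theorem}\label{thC}
Let $T$ be a frequently hypercyclic operator on a complex space, and suppose that its eigenvalues in $\T$ form a set of positive Lebesgue measure. Then $T$ has a frequently hypercyclic vector $x$ such that, for every non-empty bounded open set $U$, the set $\nt xU$ contains no set of positive density. In particular, $\nt xU$ has no density.
\end{theorem}

This applies to every operator whose unimodular eigenvectors are spanning with respect to Lebesgue measure, since such operators are frequently hypercyclic \cite{G11}. Thus only the first of the three hypotheses of \cite[Corollary 1.3]{G18} is needed.

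These results suggest that Grivaux's theorem might hold, half-space included, with no assumption beyond frequent hypercyclicity.

\begin{question}\label{qu}
Does every frequently hypercyclic operator have a frequently hypercyclic vector $x$ such that $\nt xU$ has no density for some open half-space $U$, or at least for some convex open set $U$?
\end{question}

Our main result is that the answer is negative, even on a Hilbert space.

\begin{theorem}\label{thD}
There is a frequently hypercyclic operator $T$ on the complex space $\ell^2$ with the following property. For every frequently hypercyclic vector $x$, the measures $\frac1N\sum_{n=1}^N\delta_{T^nx}$ converge weakly to an ergodic $T$-invariant probability measure $m_x$ with full support, and
\[
\dens\nt xU=m_x(U)\quad\text{for every convex open set }U\subseteq\ell^2.
\]
\end{theorem}

Theorem \ref{thA} is proved in Section \ref{s2}. Theorems \ref{thB} and \ref{thC} are proved in Section \ref{s3}, by prescribing the orbit on a sparse sequence of long time intervals. Section \ref{s4} contains the construction for Theorem \ref{thD}. Its general shape, a triangular perturbation of a direct sum of cyclic weighted shifts, comes from Menet's operator \cite{Me} and the C-type operators of \cite{GMM}. The use of Steinhaus series of eigenvectors follows \cite{G11}. In Section \ref{s5} we show that the part of \cite[Question 3.1]{G18} about Puig's class has a negative answer, and we state an open question.

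\section{Proof of Theorem \ref{thA}}\label{s2}

Let $x$ be a hypercyclic vector. If $a\in X$ is not periodic and $L\ge1$, then every small enough ball $B$ centred at $a$ satisfies $T^jB\cap B=\emptyset$ for $1\le j<L$. Distinct elements of $\nt xB$ then differ by at least $L$. This applies to the points $T^nx$ and to their non-zero multiples. We combine it with a simple count.

\begin{fact}\label{count}
Let $0<\alpha\le1$. For each $i\ge1$, let $G_i\subseteq[2^i/\alpha,\infty)$ be a set of integers whose distinct elements differ by at least $2^i/\alpha$. Then $\bigcup_iG_i$ has at most $\alpha(N-m)+\log_2N$ elements in $(m,N]$, for all $0\le m\le N$ with $N\ge1$.
\end{fact}

Indeed, $G_i$ contributes at most $\alpha2^{-i}(N-m)+1$ elements, and none if $2^i>N$.

\begin{lemma}\label{greedy}
Let $V$ be an open set and let $0<d\le1$. Suppose that, uniformly in $0\le m\le N$,
\begin{equation}\label{cap}
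\#\bigl(\nt xV\cap(m,N]\bigr)\ge d(N-m)-o(N).
\end{equation}
Then for all $0<\alpha\le\beta\le d$ there is an open set $U\subseteq V$ with $\di\nt xU=\alpha$ and $\ds\nt xU=\beta$.
\end{lemma}

\begin{proof}
Choose $(a_n)_{n\ge0}$ with $a_0=0$, $a_n-a_{n-1}\in\{\alpha,\beta\}$, $\liminf a_n/n=\alpha$ and $\limsup a_n/n=\beta$. For each $n\in\nt xV$, choose an open ball $B_n\subseteq V$ centred at $T^nx$ such that distinct elements of $\nt x{B_n}$ differ by at least $2^n/\alpha$. Since $2^n/\alpha>n$, the least element of $\nt x{B_n}$ is $n$. Fact \ref{count} applies to the sets $G_n=\nt x{B_n}\setminus\{n\}$.

We select some of these balls by induction. Let $c_{n-1}$ be the number of $j\in[1,n-1]$ such that $T^jx$ lies in a ball selected before step $n$. Call $n$ \emph{active} if $c_{n-1}<a_n$, and select $B_n$ if $n$ is active and $T^nx\in V$. Let $U$ be the union of the selected balls. As $B_n$ contains no $T^jx$ with $1\le j<n$, we have $c_N=\#(\nt xU\cap[1,N])$. It suffices to prove that $c_N=a_N+o(N)$.

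Let $m$ be the last inactive index in $[1,N]$, or $m=0$ if there is none. Then $c_m\ge a_m$, and every element of $\nt xV\cap(m,N]$ belongs to $\nt xU$. By \eqref{cap},
\[
c_N\ge a_m+d(N-m)-o(N)\ge a_N-o(N).
\]
Now let $m$ be the last active index in $[1,N]$. It exists because $1$ is active. Then $c_m\le a_m+1$, and $\nt xU\cap(m,N]\subseteq\bigcup_iG_i$. Hence
\[
c_N\le a_m+1+\alpha(N-m)+\log_2N\le a_N+1+\log_2N.\qedhere
\]
\end{proof}

Part (1) of Theorem \ref{thA} is the case $V=X$, $d=1$. For part (2), let $V$ be non-empty and open. If $\nt xV$ has no density, take $U=V$. Otherwise its density $d$ is positive and \eqref{cap} holds, so the lemma applies with $\alpha=d/2$ and $\beta=d$.\qed

\section{Proofs of Theorems \ref{thB} and \ref{thC}}\label{s3}

Call a sequence of positive integers $(N_k)_{k\ge1}$ \emph{sparse} if $N_{k+1}\ge7kN_k$ for all $k$. For such a sequence, consider the sets of integers
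\[
W=\bigcup_{k\ge1}[N_k,6N_k]\qquad\text{and}\qquad J_k=[3N_k,4N_k).
\]
If a set $A$ has density $d$, then $\#(A\cap J_k)/N_k\to d$. On the other hand, frequent hypercyclicity does not depend on what happens in $W$.

\begin{fact}\label{win}
If $\di A>0$, then $\di(A\setminus W)>0$. Consequently, if $z$ is frequently hypercyclic and $T^nb\to0$ as $n\to\infty$ outside $W$, then $z+b$ is frequently hypercyclic.
\end{fact}

\begin{proof}
Let $0<\delta<\di A$. Let $N$ be large, with $N_k\le N<N_{k+1}$. If $N\ge12N_k/\delta$, then $A\setminus W$ has at least $\delta N-6N_k\ge\delta N/2$ elements in $[1,N]$. Otherwise it has at least
\[
\#(A\cap[1,N_k))-6N_{k-1}\ge\delta N_k/2\ge\delta^2N/24
\]
of them. The second assertion follows by applying the first to the return sets of $z$ to balls.
\end{proof}

Let $\mathcal S$ be the vector space of all sequences $v=(v_n)_{n\in\Z}$ such that $Tv_n=v_{n+1}$ and $\sum v_n$ converges unconditionally. For $v\in\mathcal S$ put
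\[
\tau(v,L)=\sup\Bigl\{\Bigl\|\sum_{n\in G}v_n\Bigr\|\,;\,G\subseteq\{n\in\Z\,;\,|n|\ge L\}\Bigr\}.
\]
This tends to $0$ as $L\to\infty$. The next lemma is the usual construction from \cite{BG,BoGE}, carried out away from $W$.

\begin{lemma}\label{zero}
Suppose that the summable vectors are dense. For every sparse sequence, there is a frequently hypercyclic vector $z$ such that $\max_{n\in J_k}\|T^nz\|\to0$.
\end{lemma}

\begin{proof}
Choose $v^{(s)}\in\mathcal S$, $s\ge1$, such that $(v_0^{(s)})$ is dense in $X$. Choose increasing integers $L_s$ with $\tau(v^{(r)},L_s)\le2^{-s}/s$ for $r\le s$. By \cite[Lemma 6.19]{BM}, there are pairwise disjoint sets $A_s\subseteq\N$ of positive lower density such that $\min A_s\ge L_s$, and $|n-m|\ge L_r+L_s$ for distinct $n\in A_r$ and $m\in A_s$. The set
\[
B_s=\{m\in A_s\,;\,\dist(m,W)\ge L_s\}
\]
differs from $A_s\setminus W$ by a set of density zero, so $\di B_s>0$. Define
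\[
z=\sum_{s\ge1}\sum_{m\in B_s}v^{(s)}_{-m},\qquad\text{so that}\qquad T^nz=\sum_{s\ge1}\sum_{m\in B_s}v^{(s)}_{n-m}.
\]
The $s$-th inner sum defining $z$ has norm at most $2^{-s}$. For $n\in B_r$ we have
\[
\|T^nz-v_0^{(r)}\|\le\sum_{s\le r}\tau(v^{(s)},L_r)+\sum_{s>r}\tau(v^{(s)},L_s)\le2^{1-r},
\]
so $z$ is frequently hypercyclic. If $n\in J_k$ and $m\in B_s$, then $|n-m|\ge\max(L_s,N_k)$. Hence $\|T^nz\|\le\sum_s\min\bigl(2^{-s},\tau(v^{(s)},N_k)\bigr)$ for $n\in J_k$, and this bound tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
For $q\ge1$, let $Y_q$ be the closure of $\{\sum_{i\in\Z}v_{iq}\,;\,v\in\mathcal S\}$. This is a closed $T$-invariant subspace on which $T^q=I$. Since $\sum_iv_{iq}\to v_0$ as $q\to\infty$, every non-empty open set meets $Y_q$ for all large $q$.

By separability, we can choose integers $q_k\ge1$ and sequences $w^{(k)}\in\mathcal S$ such that the vectors $u_k=\sum_iw^{(k)}_{iq_k}$ have the following property: for every $q$ and every $u\in Y_q$, there is a subsequence along which $q_k=q$ and $u_k\to u$. Take a sparse sequence with $\tau(w^{(k)},N_k)\le2^{-k}$, and put
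\[
b_k=\sum_{m\in q_k\Z\cap[2N_k,5N_k]}w^{(k)}_{-m}.
\]
For each $k$ we have $T^nb_k\to0$ as $n\to\infty$. Moreover,
\[
\|T^nb_k\|\le2^{-k}\ \text{ for }n\notin[N_k,6N_k],\qquad
\|T^nb_k-T^nu_k\|\le2^{-k}\ \text{ for }n\in J_k.
\]
So $b=\sum_kb_k$ is well defined. By dominated convergence, $T^nb\to0$ outside $W$ and $\max_{n\in J_k}\|T^nb-T^nu_k\|\to0$. Let $x=z+b$, with $z$ given by Lemma \ref{zero}. Then $x$ is frequently hypercyclic by Fact \ref{win}, and
\[
\max_{n\in J_k}\|T^nx-T^nu_k\|\longrightarrow0.
\]

Let $U$ be open, and suppose that $u\in Y_q$ has an orbit disjoint from $\partial U$. This orbit is finite, so for infinitely many $k$ we have
\begin{equation}\label{shadow}
\nt xU\cap J_k=\nt uU\cap J_k.
\end{equation}
The set $\nt uU$ is $q$-periodic. Therefore, if $\nt xU$ has a density $d$, then $qd\in\Z$. If $U$ is non-empty and non-dense, frequent hypercyclicity also forces $0<d<1$. We now examine the three cases.

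\smallskip
-- If $0\notin\partial U$, we may take $u=0$ and $q=1$. Then $d\in\Z$, which is impossible.

\smallskip
-- If $U$ is bounded, take a non-zero vector in some $Y_q$. Its orbit is finite and avoids $0$, so a large multiple $u$ of it has an orbit disjoint from $\overline U$. By \eqref{shadow}, $\nt xU$ misses infinitely many $J_k$. It thus contains no set of positive density, and in particular has no density.

\smallskip
-- If $U$ is convex, take $q$ so large that $Y_q$ contains a point $a\in U$. For $y\in\partial U\cap Y_q$ and $0<t\le1$, the point $(1-t)y+ta$ lies in $U\cap Y_q$. So $\partial U\cap Y_q$ is nowhere dense in $Y_q$. As $T$ is a homeomorphism of $Y_q$ with $T^q=I$, some $u\in Y_q$ has an orbit disjoint from $\partial U$. Hence $qd\in\Z$ for all large $q$. This gives $d\in\Z$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\Sigma$ be the set of unimodular eigenvalues of $T$. It is the projection of the closed set $\{(\lambda,e)\in\T\times X\,;\,\|e\|=1,\ Te=\lambda e\}$. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}, there is a Lebesgue measurable map $E\colon\T\to X$ with $TE(\lambda)=\lambda E(\lambda)$ and $\|E\|=\mathbf 1_\Sigma$. Let $\lambda_0\in\Sigma$ be a Lebesgue point of $E$, and put $e=E(\lambda_0)$.

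Fix a smooth function $h$ supported in $[1,6]$ and equal to $1$ on $[3,4]$. Write $h(\xi)=\int_\R g(t)e^{i\xi t}\,dt$ with $g$ in the Schwartz class, and set
\[
b_N=\int_\R g(t)E(\lambda_0e^{it/N})\,dt .
\]
For every $n\ge0$,
\[
\|T^nb_N-\lambda_0^n\,h(n/N)\,e\|\le\varepsilon_N:=\int_\R|g(t)|\,\|E(\lambda_0e^{it/N})-e\|\,dt.
\]
Since $\lambda_0$ is a Lebesgue point, $\varepsilon_N\to0$. For fixed $N$, the Riemann--Lebesgue lemma gives $T^nb_N\to0$ as $n\to\infty$.

Choose a sparse sequence with $4k^2\varepsilon_{N_k}\le2^{-k}$, and let $z$ be any frequently hypercyclic vector. For $j=1,\dots,k$, the sets
\[
\{n\in J_k\,;\,\|T^nz+4kj\lambda_0^ne\|<k+1\}
\]
are pairwise disjoint. So one of them, say the one with $j=j_k$, has at most $N_k/k$ elements. Put $x=z+\sum_k4kj_k\,b_{N_k}$. By the estimates above and dominated convergence, this series converges and
\[
T^nx=T^nz+\sum_k4kj_k\lambda_0^n\,h(n/N_k)\,e+r_n,\qquad\|r_n\|\le1,\quad r_n\to0.
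\]
The middle sum vanishes for $n\notin W$, so $x$ is frequently hypercyclic by Fact \ref{win}. For $n\in J_k$ the middle sum equals $4kj_k\lambda_0^ne$, so at most $N_k/k$ integers $n\in J_k$ satisfy $\|T^nx\|<k$. For bounded $U$ this gives $\#(\nt xU\cap J_k)/N_k\to0$, and $\nt xU$ contains no set of positive density.
\end{proof}

\section{Proof of Theorem \ref{thD}}\label{s4}

The operator will be block upper triangular, each diagonal block being a small perturbation of a cyclic weighted shift. When a basis vector crosses a short stretch of its cycle, it produces a prescribed vector in the earlier blocks. This yields frequent hypercyclicity. Just afterwards, it enters a region where the weight is large and decreases very slowly. A block that has a noticeable effect on the time interval $[0,N]$ is thus made to keep the orbit away from $0$ for much longer, and a frequently hypercyclic vector can afford this for only finitely many blocks. Finally, the eigenvalues are chosen independent, so that the limit measures are laws of Steinhaus series.

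A family of unimodular numbers is \emph{independent} if no non-trivial finite product of their integer powers equals $1$. Sums over $j<N$ start at $j=0$. For an operator $S$ and a vector $u$, we write
\[
[u]_S=\sup_{N\ge1}\Bigl(\frac1N\sum_{j<N}\|S^ju\|^2\Bigr)^{1/2}.
\]
The first lemma builds one block.

\begin{lemma}\label{block}
Let $k\ge2$ and $0<\eta\le1$. Let $A$ be a diagonalizable operator on a finite-dimensional complex Hilbert space $F$, whose eigenvalues, listed with multiplicity, are unimodular and independent. Put $\|v\|_*=\sup_{n\in\Z}\|A^nv\|$ for $v\in F$, and let $y\in F$. Then there are a Hilbert space $H$ of finite dimension $P\ge1$, linear maps $S\colon H\to H$ and $C\colon H\to F$, and vectors $u^0,u^1\in H$, such that:
\begin{enumerate}[\rm(i)]
\item $\|S\|\le2$ and $\|CS-AC\|\le\eta$;
\item $S$ has $P$ distinct unimodular eigenvalues, which together with those of $A$ form an independent family, and the coordinates of $u^0$ and $u^1$ in a basis of eigenvectors of $S$ have the same moduli;
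\item $Cu^1=y$, $\|u^1\|\le\eta$ and $[u^0]_S\le\eta$;
\item $\frac1N\sum_{j<N}\|CS^ju\|_*^2\le\eta^2[u]_S^2$ for all $u\in H$ and $N\ge1$;
\item for all $u\in H$,
\[
\frac1N\sum_{j<N}\|S^ju\|^2\le
\begin{cases}
12\bigl(\|u\|^2+\|S^nu\|^2\bigr)&\text{if }1\le N\le P\text{ and }N\le n\le kN,\\
8\|u\|^2&\text{if }N\ge P.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\eta/3$. Choose an integer $d\ge1$, and then an integer $p\ge1$, such that with $D=p+2d$ we have
\begin{equation}\label{par}
\frac{\|y\|_*}{\theta}\sqrt{\frac2d}\le\frac\eta2
\qquad\text{and}\qquad
\frac{2d\,\|y\|_*^2}{\theta^2\,2^p}\le\frac{\eta^2}{2D^2}.
\end{equation}

\smallskip\noindent\emph{Step 1: the weight.} Define $\gamma$ on $\Z$ by
\[
\gamma(s)=
\begin{cases}
0&\text{if }s<0,\\
2^s&\text{if }0\le s\le p,\\
2^p(s-p+1)^{-1/k}&\text{if }s\ge p.
\end{cases}
\]
The sum of its values at any $N$ distinct integers is at most
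\begin{equation}\label{mass}
2^p+2^p\sum_{i=1}^Ni^{-1/k}\le3\cdot2^pN^{1-1/k}.
\end{equation}
We claim that for $s\in\Z$ and $1\le N\le n\le kN$,
\begin{equation}\label{gam}
\frac1N\sum_{j<N}\gamma(s+j)\le6\bigl(\gamma(s)+\gamma(s+n)\bigr).
\end{equation}
If $s\ge p$ or $s+n\le p$, this follows from monotonicity. Otherwise $s<p<s+n$, so $\gamma(s+n)\ge2^p(kN)^{-1/k}\ge2^{p-1}N^{-1/k}$, and \eqref{mass} gives the claim.

Choose a multiple $P$ of $4$ and put $I=[-P/2,P/2)\cap\Z$. By \eqref{mass} we can take $P$ so large that
\[
P>4d,\qquad\gamma(s)\le1\ \text{ for }s\ge P/4,\qquad\sum_{s\in I}\gamma(s)\le\frac P{4k}.
\]
In particular $p<P/4$. Put $\omega(s)=\theta^2(1+\gamma(s))$ for $s\in I$, and extend $\omega$ to $\Z$ with period $P$. Then $\theta^2\le\omega(s+1)\le2\omega(s)$ for all $s$, and
\begin{equation}\label{long}
\frac1N\sum_{j<N}\omega(s+j)\le2\theta^2\qquad\text{if }\frac P{4k}\le N\le P.
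\end{equation}
Moreover,
\begin{equation}\label{om}
\frac1N\sum_{j<N}\omega(s+j)\le6\bigl(\omega(s)+\omega(s+n)\bigr)\qquad\text{if }1\le N\le P,\ N\le n\le kN.
\end{equation}
To see this, we may assume that $s\in I$ and, by \eqref{long}, that $N<P/(4k)$. Then $n<P/4$. If $s<P/4$, the interval $[s,s+n]$ lies in $I$ and \eqref{gam} applies. If $s\ge P/4$, then $\omega\le2\theta^2$ on that whole interval.

\smallskip\noindent\emph{Step 2: the cyclic shift.} Let $H=\C^I$, with canonical basis $(e_s)$ indexed modulo $P$ and norm
\[
\|u\|^2=\sum_{s\in I}\omega(s)|u(s)|^2.
\]
Write $|u|$ for the unweighted Euclidean norm, so that $\theta|u|\le\|u\|$. Let $S_0e_s=e_{s+1}$. Then $\|S_0\|\le\sqrt2$ and $\|S_0^ju\|^2=\sum_s\omega(s+j)|u(s)|^2$. By \eqref{om} and \eqref{long}, for $1\le N\le P$ and $N\le n\le kN$,
\begin{equation}\label{S0}
\frac1N\sum_{j<N}\|S_0^ju\|^2\le6\bigl(\|u\|^2+\|S_0^nu\|^2\bigr),
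\qquad
\frac1P\sum_{j<P}\|S_0^ju\|^2\le2\theta^2|u|^2.
\end{equation}
Put $u^0=e_{-P/2}$ and $u^1=e_{-d}$. Since $\omega=\theta^2$ on $[-P/2,0)$, we have $\|u^1\|=\theta$ and, using \eqref{long} when $N>P/2$,
\begin{equation}\label{u0}
\frac1N\sum_{j<N}\|S_0^ju^0\|^2\le2\theta^2\qquad(1\le N\le P).
\end{equation}

For $s\in I$, put $\varphi(s)=\max(0,1-|s+d|/d)$ and $Ce_s=\varphi(s)A^{s+d}y$. Then $Cu^1=y$. We have
\[
(CS_0-AC)e_s=\bigl(\varphi(s+1)-\varphi(s)\bigr)A^{s+d+1}y=\pm\tfrac1dA^{s+d+1}y\qquad(-2d\le s<0),
\]
and $(CS_0-AC)e_s=0$ for the other $s\in I$. By the Cauchy--Schwarz inequality and \eqref{par},
\begin{equation}\label{comm}
\|CS_0-AC\|\le\eta/2.
\end{equation}
If $-2d<s<0$, then $0<p-s<D$ and $\|S_0^{p-s}u\|^2\ge\theta^22^p|u(s)|^2$. Using \eqref{par} again, we obtain
\begin{equation}\label{gate}
\|Cu\|_*^2\le2d\,\|y\|_*^2\sum_{-2d<s<0}|u(s)|^2\le\frac{\eta^2}{2D^2}\sum_{i<D}\|S_0^iu\|^2.
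\end{equation}

\smallskip\noindent\emph{Step 3: the perturbation.} The shift $S_0$ is diagonal in the Fourier basis, which is orthogonal for $|\cdot|$. Let $S$ be diagonal in the same basis, with unimodular eigenvalues close to those of $S_0$ and independent together with those of $A$. They can be chosen one at a time, since only countably many values are excluded at each choice. As $u^1$ is the image of $u^0$ under a power of $S_0$, property (ii) holds.

The estimates \eqref{S0}--\eqref{gate} are finitely many homogeneous inequalities on a finite-dimensional space, and their right-hand sides are positive for $u\neq0$. By compactness of the unit sphere, if $S$ is close enough to $S_0$, they all hold for $S$ with their constants doubled, and also $\|S\|\le2$. This gives (i) and the first case of (v).

For $N\ge P$, cover $[0,N)$ by at most $2N/P$ intervals of length $P$. Since $S$ preserves $|\cdot|$, the second estimate in \eqref{S0}, doubled, gives
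\[
\frac1N\sum_{j<N}\|S^ju\|^2\le8\theta^2|u|^2\le8\|u\|^2.
\]
This completes (v). Together with \eqref{u0}, it shows that $[u^0]_S^2\le8\theta^2\le\eta^2$, so (iii) holds. Finally, \eqref{gate} yields
\[
\sum_{j<N}\|CS^ju\|_*^2\le\frac{\eta^2}D\sum_{j<N+D-1}\|S^ju\|^2\le\eta^2\,\frac{N+D-1}D\,[u]_S^2\le\eta^2N[u]_S^2,
\]
which is (iv).
\end{proof}

We now define $T$. Fix a dense sequence $(z_k)_{k\ge2}$ in $\ell^2$ such that $z_k$ is supported by the first $k-2$ coordinates. Start with $F_1=\{0\}$ and $x^{(1)}=0$. At step $k\ge2$, suppose that $T$ is defined on a space $F_{k-1}$ spanned by an initial segment of at least $k-2$ basis vectors, and that $x^{(k-1)}\in F_{k-1}$. Choose $0<\eta_k\le2^{-k}$ such that
\begin{equation}\label{eta}
3^{lP_l}\,\eta_k\le2^{-k}\qquad\text{for }2\le l<k.
\end{equation}
Apply Lemma \ref{block} with this $k$ and with $\eta=\eta_k$, $A=T|_{F_{k-1}}$ and $y=z_k-x^{(k-1)}$. We obtain $H_k,P_k,S_k,C_k,u_k^0,u_k^1$. Identify $H_k$ isometrically with the span of the next $P_k$ basis vectors, and set
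\[
F_k=F_{k-1}\oplus H_k,\qquad x^{(k)}=x^{(k-1)}+u_k^0+C_ku_k^0,
\]
\[
Tu=S_ku+(C_kS_k-TC_k)u\qquad(u\in H_k).
\]
Then $T(I+C_k)=(I+C_k)S_k$ on $H_k$. So $T|_{F_k}$ is similar to $T|_{F_{k-1}}\oplus S_k$, and the induction can continue. By (i), $T$ extends to $\ell^2=\bigoplus_{k\ge2}H_k$ with $\|T\|\le2+\sum_k\eta_k\le3$. For $u\in H_k$ and $n\ge0$,
\begin{equation}\label{iter}
T^nu-S_k^nu=C_kS_k^nu-T^nC_ku\in F_{k-1}.
\end{equation}
Writing the left-hand side as $\sum_{j<n}T^{n-1-j}(T-S_k)S_k^ju$, we also get
\begin{equation}\label{short}
\|T^nu-S_k^nu\|\le3^n\eta_k\|u\|.
\end{equation}

Let $\pi_K$ be the orthogonal projection onto $F_K$. For $v\in\ell^2$, consider the Besicovitch mean
\[
\|v\|_{\mathcal B}=\limsup_{N\to\infty}\frac1N\sum_{n<N}\|T^nv\|\in[0,\infty].
\]
The next lemma is the key property of $T$.

\begin{lemma}\label{mean}
If $\di\nt x{B(0,\delta)}>0$ for every $\delta>0$, then $\|x-\pi_Kx\|_{\mathcal B}\to0$ as $K\to\infty$.
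\end{lemma}

\begin{proof}
Write $x=\sum_kx_k$ with $x_k\in H_k$. We first show that
\[
\Gamma:=\sup_k\,[x_k]_{S_k}<\infty.
\]
Since $\nt x{B(0,1)}$ has positive lower density, there is $M$ such that it meets $[N,MN]$ for every $N\ge1$. Let $k\ge M$ and $1\le N\le P_k$, and pick $n\in[N,kN]$ with $\|T^nx\|<1$. The component of $T^nx$ in $H_k$ is $S_k^nx_k$ plus that of $\sum_{l>k}(T^nx_l-S_l^nx_l)$. As $n\le kP_k$, this last sum has norm at most $\|x\|$ by \eqref{short} and \eqref{eta}. So $\|S_k^nx_k\|\le1+\|x\|$. Property (v), whose second case covers $N\ge P_k$, gives $[x_k]_{S_k}^2\le24(1+\|x\|)^2$. The finitely many remaining terms are finite, so $\Gamma<\infty$.

Now put
\[
t_K(n)=\Bigl(\sum_{k>K}\|S_k^nx_k\|^2\Bigr)^{1/2},\qquad\rho_K(n)=\sum_{k>K}\|T^nx_k-S_k^nx_k\|.
\]
By \eqref{iter}, $\|T^nx_k-S_k^nx_k\|\le\|C_kS_k^nx_k\|_*+\|C_kx_k\|_*$. We apply (iv) to the first term, and (iv) with $N=1$ to the second. This gives, for every $N$,
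\begin{equation}\label{rho}
\frac1N\sum_{n<N}\rho_K(n)\le\sum_{k>K}2\eta_k\Gamma\le2^{1-K}\Gamma.
\end{equation}
The vector $T^n(x-\pi_Kx)$ is within $\rho_K(n)$ of $\sum_{k>K}S_k^nx_k$, and $T^n\pi_Kx\in F_K$. Therefore
\begin{equation}\label{two}
\|T^n(x-\pi_Kx)\|\le t_K(n)+\rho_K(n)\qquad\text{and}\qquad t_K(n)\le\|T^nx\|+\rho_K(n),
\end{equation}
where the second inequality is obtained by applying $I-\pi_K$.

Fix $\delta>0$ and write $\di\nt x{B(0,\delta)}=2c$. Let $K$ be so large that $2^{1-K}\Gamma\le c\delta$ and $Kc>1$. By \eqref{rho}, the set $\{n\,;\,\rho_K(n)>\delta\}$ has upper density at most $c$. By \eqref{two}, the set $\{n\,;\,t_K(n)\le2\delta\}$ then has lower density at least $c>1/K$. Hence, for every large $N$, it contains some $n\in[N,KN]$. We use (v) with this same $n$ in every block $k>K$, and add the results:
\[
\frac1N\sum_{j<N}t_K(j)^2\le12\bigl(\|x-\pi_Kx\|^2+4\delta^2\bigr).
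\]
With \eqref{rho} and \eqref{two}, this shows that $\limsup_K\|x-\pi_Kx\|_{\mathcal B}\le\sqrt{48}\,\delta$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

Let $\Lambda_k$ be the set of eigenvalues of $T|_{F_k}$, and let $\Lambda=\bigcup_k\Lambda_k$. Choose eigenvectors $E_\lambda$ such that $(E_\lambda)_{\lambda\in\Lambda_k}$ is a basis of $F_k$. For $\lambda\in\Lambda_k\setminus\Lambda_{k-1}$, the vector $E_\lambda$ is the image under $I+C_k$ of an eigenvector of $S_k$. Equip $\Omega=\T^\Lambda$ with its Haar probability measure. To a finite sum $v=\sum c_\lambda E_\lambda$ we associate the function
\[
\widetilde v(\chi)=\sum\chi_\lambda c_\lambda E_\lambda\qquad(\chi\in\Omega).
\]

\begin{lemma}\label{equi}
Let $x\in\ell^2$ and $v_K\in F_K$ satisfy $\|x-v_K\|_{\mathcal B}\to0$. Then $(\widetilde v_K)$ converges in $L^1(\Omega;\ell^2)$ to a function $\Phi$, and there are vectors $w_\lambda\in\C E_\lambda$ such that
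\begin{equation}\label{stein}
\Phi(\chi)=\lim_{k\to\infty}\sum_{\lambda\in\Lambda_k}\chi_\lambda w_\lambda\quad\text{almost surely.}
\end{equation}
The law $m$ of $\Phi$ is $T$-invariant and ergodic, and $\frac1N\sum_{n=1}^N\delta_{T^nx}\to m$ weakly.
\end{lemma}

\begin{proof}
Let $g=(\lambda)_{\lambda\in\Lambda}\in\Omega$. Since $\Lambda$ is independent, the rotation by $g$ is uniquely ergodic. For $v\in\bigcup_kF_k$ we have $T^nv=\widetilde v(g^n)$, and so
\[
\frac1N\sum_{n=1}^Nf(T^nv)\longrightarrow\int_\Omega f(\widetilde v)\qquad\text{for every continuous }f\colon\ell^2\to\R.
\]
In particular $\|v\|_{\mathcal B}=\|\widetilde v\|_{L^1}$. Thus $(\widetilde v_K)$ is a Cauchy sequence. Let $\Phi$ be its limit. For $f$ bounded and $1$-Lipschitz,
\[
\limsup_N\Bigl|\frac1N\sum_{n=1}^Nf(T^nx)-\int_\Omega f(\Phi)\Bigr|\le\|x-v_K\|_{\mathcal B}+\|\widetilde v_K-\Phi\|_{L^1}.
\]
The right-hand side tends to $0$, which proves weak convergence. Since $\Phi(g\chi)=T\Phi(\chi)$ almost surely, $m$ is invariant and ergodic.

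The conditional expectation of $\widetilde v_K$ given $(\chi_\lambda)_{\lambda\in\Lambda_k}$ lies in the finite-dimensional space $\{\widetilde v\,;\,v\in F_k\}$. Hence so does that of $\Phi$, and it equals $\sum_{\lambda\in\Lambda_k}\chi_\lambda w_\lambda$, where the $w_\lambda$ do not depend on $k$. The martingale convergence theorem gives \eqref{stein}.
\end{proof}

\begin{lemma}\label{convex}
If the law $m$ of a series \eqref{stein} has full support, then $m(\partial U)=0$ for every convex open set $U$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\chi$ for which the limit in \eqref{stein} exists and belongs to $\partial U$, and suppose that $Z$ has positive measure. For $\chi\in Z$ and $\lambda\in\Lambda$, let $Z(\chi,\lambda)$ be the set of $t\in\R$ such that $\chi$ stays in $Z$ when its coordinate $\chi_\lambda$ is multiplied by $e^{it}$. By the theorems of Fubini and Lebesgue, for each $\lambda$ and almost every $\chi\in Z$, the point $0$ is a density point of $Z(\chi,\lambda)$. Since $\Lambda$ is countable, we can fix $\chi\in Z$ for which this holds for all $\lambda$.

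By the Hahn--Banach theorem, there is a functional $x^*\ne0$ such that $\re x^*\le\re x^*(\Phi(\chi))$ on $\overline U$. Put $\zeta_\lambda=\chi_\lambda x^*(w_\lambda)$. For $t\in Z(\chi,\lambda)$, the point $\Phi(\chi)+(e^{it}-1)\chi_\lambda w_\lambda$ lies in $\partial U$, and so
\[
\re\bigl((e^{it}-1)\zeta_\lambda\bigr)\le0.
\]
This holds for arbitrarily small $t$ of both signs. It follows first that $\zeta_\lambda$ is real, and then that $\zeta_\lambda\ge0$. Consequently
\[
\sum_{\lambda\in\Lambda}|x^*(w_\lambda)|=\lim_k\sum_{\lambda\in\Lambda_k}\zeta_\lambda=x^*(\Phi(\chi))<\infty.
\]
By \eqref{stein}, $|x^*|$ is then bounded by this number $m$-almost everywhere. This is impossible, because $m$ has full support.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thD}]
We first check that $T$ is frequently hypercyclic. We have $T^j(x^{(k)}-x^{(k-1)})=S_k^ju_k^0+C_kS_k^ju_k^0$. So by (iii) and (iv),
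\[
\frac1N\sum_{j<N}\|T^j(x^{(k)}-x^{(k-1)})\|\le2\eta_k\qquad\text{for all }N\ge1.
\]
The case $N=1$ shows that $(x^{(k)})$ converges to some $x^\infty$. Summing the estimates gives $\|x^\infty-x^{(k)}\|_{\mathcal B}\le2^{1-k}$. Apply Lemma \ref{equi} with $v_k=x^{(k)}$, and write $\Phi_k=\widetilde v_k$.

By (ii) and (iii), the continuous function $\Phi_k$ takes the value
\[
x^{(k-1)}+u_k^1+C_ku_k^1=z_k+u_k^1,
\]
and $\|u_k^1\|\le2^{-k}$. So the event $\|\Phi_k-z_k\|<2^{1-k}$ has positive probability. The function $\Phi-\Phi_k$ depends only on the coordinates outside $\Lambda_k$, and its $L^1$ norm is at most $2^{1-k}$. So the event $\|\Phi-\Phi_k\|\le2^{1-k}$ has positive probability and is independent of the previous one. Thus $m(B(z_k,2^{2-k}))>0$ for all $k$, and $m$ has full support. By weak convergence, $\di\nt{x^\infty}U\ge m(U)>0$ for every non-empty open set $U$. Hence $x^\infty$ is frequently hypercyclic.

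Now let $x$ be any frequently hypercyclic vector. By Lemma \ref{mean}, we may apply Lemma \ref{equi} with $v_K=\pi_Kx$. The measures $\frac1N\sum_{n=1}^N\delta_{T^nx}$ therefore converge to an ergodic measure $m_x$, the law of a series \eqref{stein}. For every closed ball $B$ of positive radius, $m_x(B)\ge\ds\nt xB>0$. So $m_x$ has full support. If $U$ is convex and open, Lemma \ref{convex} gives $m_x(\partial U)=0$, and weak convergence gives $\dens\nt xU=m_x(U)$.
\end{proof}

\section{Further remarks and open questions}\label{s5}

Theorem \ref{thB} cannot be extended to all non-dense open sets. It cannot even be extended to the class from \cite{Pu} that is proposed in \cite[Question 3.1]{G18}, whatever the operator.

\begin{proposition}\label{puig}
For every hypercyclic vector $x$, there is an open set $U$ such that $\dens\nt xU=1/2$ and none of the sets $\bigcup_{n=0}^NT^{-n}U$, $N\ge0$, is dense in $X$.
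\end{proposition}

\begin{proof}
For each $N\ge0$, choose $R_N>1$ such that $\|R_NT^nx\|>N+1$ for $0\le n\le N$. Enumerate the points $R_NT^nx$, $0\le n\le N$, as $(a_i)_{i\ge1}$. They are not periodic. They do not lie on the orbit of $x$, which is linearly independent. So there are closed balls $B_i$ centred at $a_i$, of positive radius at most $1$, such that the sets $\nt x{B_i}$ satisfy the hypotheses of Fact \ref{count} with $\alpha=1/2$.

Every bounded set meets only finitely many $B_i$, so $V=X\setminus\bigcup_iB_i$ is open. By Fact \ref{count}, it satisfies \eqref{cap} with $d=1/2$. Lemma \ref{greedy} gives an open set $U\subseteq V$ with $\dens\nt xU=1/2$. For each $N$, a small neighbourhood of $R_Nx$ is mapped into $\bigcup_iB_i$ by each of $I,T,\dots,T^N$. This neighbourhood is disjoint from $\bigcup_{n=0}^NT^{-n}U$.
\end{proof}

Regarding complex $\ell^2$ as a real Hilbert space shows that Question \ref{qu} also has a negative answer for real scalars. Note too that Theorem \ref{thA} applies to the operator of Theorem \ref{thD}. All its frequently hypercyclic vectors thus have irregularly visiting orbits, but this is witnessed only by open sets $U$ with $m_x(\partial U)>0$.

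By Theorem \ref{thC}, the unimodular eigenvalues of that operator form a Lebesgue null set. We do not know how far the spectral hypothesis can be relaxed if one only asks for a single convex set.

\begin{question}
Let $T$ be frequently hypercyclic, and suppose either that $T$ has uncountably many unimodular eigenvalues or that its periodic points are dense. Must there exist a frequently hypercyclic vector $x$ and a convex open set $U$ such that $\nt xU$ has no density?
\end{question}

\end{document}
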